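\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{thm}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Determining the multiplier ideals of a hypersurface from its polars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plane curve singularities whose polars have similar base points are equisingular. We study what becomes of this theorem in arbitrary dimension. For a holomorphic germ $f$ with a critical point, isolated or not, we construct the multiplier ideals of $f$ from the base ideal of its polars: for exponents smaller than one, they are the multiplier ideals of the distance to the origin in the metric $|\nabla f|\,ds$. The same distance bounds the minimal exponent from below and detects rational singularities. In particular, the log canonical threshold of $f$ depends only on the bi-Lipschitz class of its jacobian ideal. We also show that this class does not determine the topological type in three or more variables, nor the Milnor number in six or more.

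\emph{Mathematics Subject Classification (MSC2020):} 32S25, 14B05, 14F18, 32S50.
\end{abstract}

\maketitle

\section{Introduction}

How much of a hypersurface singularity $\xi: f=0$ can be read off from its polars? If the singularity is isolated, the ideal generated by $f$ and its derivatives fixes the analytic type, by the theorem of Mather and Yau \cite{MY}, and its integral closure fixes the topological type, by the work of Teissier \cite{Tei}. For plane curves much coarser data suffice. Merle \cite{Mer} recovered the equisingularity class of a branch from its multiplicity and its polar invariants. Casas-Alvero \cite[Theorem 8.6.4]{Cas} proved that two reduced curves are equisingular as soon as the weighted clusters of base points of their polars are \emph{similar}, wherever these clusters are placed. Alberich-Carrami\~nana and Gonz\'alez-Alonso \cite{AG} then gave an algorithm that produces the singular points of the curve, and the values of $f$ at them, from those base points.

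Here we take up the question in $n$ variables, where the cluster is replaced by the integral closure of the jacobian ideal, or equivalently by the function $|\nabla f|$ up to bounded factors. There are two things to do. One is to find a construction that leads from this function back to the singularity. The other is to decide what is still determined when only the shape of the base ideal is known. We express the latter through the bi-Lipschitz equivalence of ideals introduced by Bivi\`a-Ausina and Fukui \cite{BF}.

The literal extension of Casas-Alvero's theorem is false. In every dimension $n\geq3$ there are arbitrarily many topological types with equivalent base ideals, and for $n=3$ these ideals can be given by clusters of points with the same Enriques diagram (Example \ref{ex-nodal}). For $n\geq 6$ even the Milnor number may change (Example \ref{ex-K3}).

Our main result is that the basic birational invariants of $\xi$ can nevertheless be recovered, by a single formula valid for all germs. Let
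\[
d_f(x)=\inf_\gamma\int_\gamma|\nabla f|\,ds,
\]
where $\gamma$ runs over the paths from $x$ to the origin. This function is usually far bigger than $|f|$, since it is positive at the smooth points of $\xi$. We prove (Theorem \ref{thm-main}) that, for every $0<c<1$, the multiplier ideal of $f^c$ is
\[
\mathcal{J}(f^c)=\left\{h\ :\ |h|^2\,d_f^{-2c'}\ \text{is integrable near the origin for some } c'>c\right\}.
\]
The germ $f$ need not be reduced, and its singularity need not be isolated. The formula uses only lengths and volumes. It follows that two germs with bi-Lipschitz equivalent jacobian ideals have the same log canonical threshold and, for polynomials or isolated singularities, that one defines a rational singularity if and only if the other does (Corollary \ref{cor-similar}). Beyond the exponent one, we prove that the integrability index of $d_f$ is a lower bound for the minimal exponent. We do not claim equality in that range. We also leave open whether a notion of similarity finer than the metric one determines the whole spectrum.

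The closest earlier result is due to Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM}. Writing $J$ for the jacobian ideal, they show that the threshold of $(f)+J^2$ is at most the minimal exponent, and that it equals $\lct(f)$ if the singularity is not rational. Their ideal contains $f$, so it presupposes the hypersurface we are looking for. Moreover, $d_f$ dominates $|f|+|\nabla f|^2$, so our bound implies theirs, and it is strictly better already for cones (Example \ref{ex-cone}). The thresholds of $J$ and of $\mm J$ do depend on the polars alone, and they are bi-Lipschitz invariant by \cite{BF}, but they only give estimates for $\lct(f)$ (see \cite{Mus} for the latter). As for the tools, $d_f$ is the Agmon distance used by Helffer and Sj\"ostrand \cite{HS} for Witten's complex. The use of the gradient flow to collapse the Milnor fibre goes back to A'Campo, and has been developed for curves by Portilla Cuadrado and Sigur{\dh}sson \cite{PS}. The new step is to deform real paths which are short for this distance in complex directions, so that a vanishing cycle with a large period forces a large volume.

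Section \ref{sect-prel} collects the results we quote and introduces the distance. Section \ref{sect-tracking} is the technical part: it first places the vanishing cycles in the region where $d_f$ is comparable to $|f|$, and then compares their size with the volume of that region. In Section \ref{sect-rec} we deduce the main theorems, make them combinatorial for monomial base ideals, and work out the examples.

\section{Preliminaries and translation of the problem to a metric}
\label{sect-prel}

Throughout, $n\geq2$, $O$ is the origin of $\C^n$, $\OO$ is the ring of holomorphic germs at $O$ and $\mm$ is its maximal ideal. We write $a\lesssim b$ if $a\leq Cb$ for some constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Polar germs and their base ideal.}

Let $f\in\mm^2$ be non-zero and let $\xi:f=0$. The \emph{polars} of $\xi$ are the hypersurfaces $\sum a_i\,\partial f/\partial x_i=0$. Their \emph{base ideal} is the integral closure of the ideal $J$ generated by the components of $\nabla f=(\partial f/\partial x_1,\ldots,\partial f/\partial x_n)$. By the metric criterion for integral dependence, $f$ and $g$ have the same base ideal if and only if $|\nabla f|\asymp|\nabla g|$ near $O$. For $n=2$, giving the base ideal is the same as giving the weighted cluster of base points of the polars.

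\begin{df}[cf. \cite{BF}]
The base ideals of $f$ and $g$ are \emph{metrically similar} if there is a germ of bi-Lipschitz homeomorphism $\varphi$ of $(\C^n,O)$ such that $|\nabla g|\circ\varphi\asymp|\nabla f|$.
\end{df}

Note that $\varphi$ is not required to relate $f$ to $g$, nor their zero sets.

\subsection{Multiplier ideals and periods.}

For a germ $u$ of non-negative continuous function and $0\neq h\in\OO$, put
\[
c_h(u)=\sup\left\{c\geq0\ :\ |h|^2u^{-2c}\ \text{is integrable near } O\right\}.
\]
We abbreviate $c(u)=c_1(u)$ and $c_h(f)=c_h(|f|)$. Then $\lct(f)=c_1(f)\leq1$, and the multiplier ideal $\mathcal{J}(f^c)$ consists of $0$ and the germs $h$ with $c_h(f)>c$. Since $\mathcal{J}(f^{c+1})=f\mathcal{J}(f^c)$, the exponents $c<1$ determine all the others (see \cite[Chapter 9]{Laz}). If $A(v)$ denotes the log discrepancy of $v$, then
\begin{equation}\label{eq-val}
c_h(f)=\inf_v\frac{A(v)+v(h)}{v(f)},
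\end{equation}
where $v$ runs over the divisorial valuations whose centre is $O$. Valuations with a bigger centre are not needed. Indeed, on a log resolution of $fh\mm$, a divisor whose image contains $O$ meets a divisor lying over $O$, and its quotient is the limit of those of the monomial valuations with weights $(\ell,1)$ along the intersection.

Assume now that $O$ is an isolated critical point, and write $dx=dx_1\wedge\cdots\wedge dx_n$. If $\gamma(t)$, $t>0$, is a continuous family of $(n-1)$-cycles in the Milnor fibres $f=t$, there is an expansion
\begin{equation}\label{eq-period}
\int_{\gamma(t)}\frac{h\,dx}{df}=\sum_{\alpha,j}a_{\alpha,j}\,t^{\alpha-1}(\log t)^j .
\end{equation}
Let $\alpha(h)\in(0,\infty]$ be the least $\alpha$ which occurs for some family. Fix a log resolution of $f\mm$ which is an isomorphism outside $O$, and let $\kappa(h)$ be the minimum of the quotients in (\ref{eq-val}) over its exceptional divisors. As $f$ is reduced,
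\begin{equation}\label{eq-kappa}
c_h(f)\geq\min\{1,\kappa(h)\}.
\end{equation}

\begin{pro}[Varchenko, {\cite[\S4]{Var}}, {\cite[\S13.1]{AGV}}]\label{pro-Var}
One has $\alpha(h)\geq\kappa(h)$, with equality if $\kappa(h)\leq1$.
\end{pro}

The \emph{minimal exponent} $\widetilde\alpha(f)$ is the opposite of the largest root of the reduced Bernstein--Sato polynomial of $f$ at $O$. We consider it when $f$ is a polynomial or has an isolated critical point. In the second case it equals $\min_h\alpha(h)$ \cite{Mal}. It exceeds one exactly when $\xi$ has rational singularities \cite{Sai}. For non-zero polynomials $f,g\in\mm^2$, \cite[Proposition 6.6]{MP} gives
\begin{equation}\label{eq-MP}
f-g\in\mm^k\quad\Longrightarrow\quad|\widetilde\alpha(f)-\widetilde\alpha(g)|\leq n/k.
\end{equation}

\subsection{Subanalytic families.}

\emph{Definable} will mean globally subanalytic. We use freely the basic properties of definable sets \cite{DM}: cell decomposition, definable choice, triangulation, generic triviality of families, uniform finiteness, and the fact that the frontier of a set has smaller dimension than the set. Closed forms can be integrated over compact definable cycles, and the result is the usual pairing with homology.

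We shall deal with functions on $(0,\tau_0)\times W$, where $W\subset\R^{n-1}$ is open. To \emph{shrink} means to decrease $\tau_0$ and to replace $W$ by a non-empty open cube inside it. Three facts will be needed.
\begin{enumerate}
\item[(D1)] In a definable family of sets, the number of connected components is bounded and the relation of lying in the same component is definable. Pairs of points in the same component are joined in it by a definable family of paths. In a definable family of paths, the length is at most a constant times the diameter.
\item[(D2)] A bounded definable function on $(0,\tau_0)\times W$ is, after shrinking, either zero or of the form $\tau^b\psi(\tau^{1/p},w)$, where $b\geq0$ and $\psi$ is analytic and non-vanishing on the closure of the domain \cite{Paw}. In particular its derivatives with respect to $\log\tau$ and $w$ are bounded.
\item[(D3)] Given $k$ and a bounded definable family of paths, each path is the concatenation of a bounded number of paths which, suitably parametrized by $[0,1]$, are $C^k$ on $(0,1)$ with uniformly bounded derivatives up to order $k$. The pieces form definable families.
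\end{enumerate}
Fact (D1) follows from generic triviality and from the uniform bound on the number of intervals of monotonicity. Fact (D3) is the one-variable case of the Yomdin--Gromov lemma, in the form given by Pila and Wilkie \cite{PW}.

\subsection{The problem.}

We want to compute the numbers $\min\{1,c_h(f)\}$ when $|\nabla f|$ is known only up to bounded factors. For $h=1$, the computation should be unaffected by bi-Lipschitz changes of coordinates. The difficulty is that $|\nabla f|$ does not tell where $f$ vanishes.

\subsection{The solution: a distance.}

Fix a connected open neighbourhood $U$ of $O$ on which $f$ is holomorphic. All our statements hold for every choice of $U$.

\begin{df}
The \emph{polar length} of a rectifiable path $\gamma$ in $U$ is $\int_\gamma|\nabla f|\,ds$. The \emph{polar distance} $d_f(x)$ is the infimum of the polar lengths of the paths in $U$ from $x$ to $O$.
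\end{df}

The function $d_f$ is continuous, and it is positive wherever $\nabla f\neq0$.

\begin{lem}\label{lem-lower}
One has $|f|\leq d_f$ on $U$, and $|\nabla f|^2\lesssim d_f$ near $O$.
\end{lem}
\begin{proof}
The first inequality follows by integrating $df$. For the second, let $C$ be a Lipschitz constant for $\nabla f$ near $O$, and suppose $\nabla f(x)\ne0$. On the ball with centre $x$ and radius $|\nabla f(x)|/2C$ one has $|\nabla f|\geq|\nabla f(x)|/2$. Hence this ball does not contain $O$, and any path leaving it has polar length at least $|\nabla f(x)|^2/4C$.
\end{proof}

Thus $c_h(f)\leq c_h(d_f)$, and the work lies in the opposite inequality. For an isolated singularity, Proposition \ref{pro-Var} reduces it to a bound on periods. We shall represent the vanishing cycles of $f=t$ by points at polar distance $O(t)$ from the origin. As $t$ varies they sweep out a set of real dimension $n$. A suitable complexification of this set still has small polar distance, and the integral of $|h|^2$ over it is roughly the square of the integral of $|h\,dx|$ over the real set. This gives the bound. Arbitrary singularities are then reached by approximation.

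\section{Tracking the vanishing cycles along short paths}
\label{sect-tracking}

In this section $O$ is an isolated critical point of $f$. We fix a closed Milnor ball $B\subset U$ of diameter at most one, on which $|\nabla f|\leq1$, and we put $F_t=B\cap f^{-1}(t)$ for small real $t\geq0$.

\subsection{Locating the vanishing cycles}

\begin{lem}\label{lem-spine}
Let $N_t\subset F_t$ be the set of points which can be joined to $O$ by a path in $B$ of polar length less than $2t$. For small $t>0$, the map $H_{n-1}(N_t)\to H_{n-1}(F_t)$ is surjective.
\end{lem}
\begin{proof}
On the Milnor tube minus $O$, choose a smooth vector field $\zeta$ with $df(\zeta)=1$ which is tangent to $\partial B$ and equals $\overline{\nabla f}/|\nabla f|^2$ on $\frac12B$. The trajectory of $-\zeta$ starting at a point of $F_t$ is defined for times in $[0,t)$. If it accumulates at a point of $F_0-\{O\}$, it extends to time $t$. Otherwise it tends to $O$. Let $\Lambda\subset F_t$ be the closed set of points of the second kind. The flow gives a homeomorphism
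\[
\Phi:F_t-\Lambda\longrightarrow F_0-\{O\}.
\]

The field $\zeta$ is bounded outside $\frac14B$. So, for small $t$, the trajectories starting on $\Lambda$ stay in $\frac12B$, where $|\nabla f|\,|\zeta|=1$. Stopping such a trajectory close to $O$ and completing it with a segment shows that $\Lambda\subset N_t$.

Since $N_t$ is open in $F_t$, the set $\Phi(F_t-N_t)$ is compact. It therefore misses a contractible open neighbourhood $V$ of $O$ in $F_0$. The open set $N'=F_t-\Phi^{-1}(F_0-V)$ satisfies $\Lambda\subset N'\subset N_t$. By excision and the contractibility of $F_0$,
\[
H_*(F_t,N')\cong H_*(F_t-\Lambda,N'-\Lambda)\cong H_*(F_0-\{O\},V-\{O\})\cong H_*(F_0,V)=0 .
\]
Hence $H_{n-1}(N')\to H_{n-1}(F_t)$ is surjective, and the claim follows.
\end{proof}

Gradient trajectories need not be definable. We replace them by chains of bounded complexity, at the price of a small loss in the exponent. For $z\in B$ and $\rho,\lambda\in[0,1]$ put
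\[
K(z,\rho,\lambda)=\{x\in B\ :\ |x-z|\leq\rho,\ |\nabla f(x)|\leq\lambda\}.
\]

\begin{df}
A \emph{step of size $\delta$} is a pair of points lying in the same connected component of some $K(z,\rho,\lambda)$ with $\rho\lambda\leq\delta$. Two points are \emph{joined by $L$ steps} of size $\delta$ if they are the ends of a sequence $x_0,\ldots,x_L$ whose consecutive pairs are such steps.
\end{df}

For fixed $L$, this is a definable condition on the two points and on $\delta$, by (D1). Any pair $(x,x)$ is a step of size zero, so $L$ may always be increased.

\begin{lem}\label{lem-chain}
For every integer $m\geq2$ there is an integer $L$ with the following property. If $0<\delta<1$, the ends of any path in $B$ of polar length at most $\delta$ are joined by $L$ steps of size $\delta^{1-1/m}$.
\end{lem}
\begin{proof}
Let $M$ bound the number of components of the compact sets $K(z,\rho,\lambda)$. We first describe a way of cutting a path $\gamma$ in $B$ which stays within distance $\rho$ of its initial point $z$. Put $K=K(z,\rho,\lambda)$. Follow $\gamma$ until it first meets $K$, and jump to the last point of $\gamma$ in that component of $K$. Then follow $\gamma$ until it meets another component, jump again, and so on. No component is used twice. We are left with at most $M$ jumps, each of them a step of size $\rho\lambda$, and at most $M+1$ non-trivial subpaths, along which $|\nabla f|\geq\lambda$.

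Put $\lambda_j=\delta^{j/m}$. We show by induction on $j=1,\ldots,m$ that the lemma holds, with some number $L_j$, for the paths along which $|\nabla f|\geq\lambda_j$. Such a path has euclidean length at most $\delta/\lambda_j$. If $j=1$, it lies in $K(z,\delta/\lambda_1,1)$, so $L_1=1$ works. To pass from $j$ to $j+1$, cut the path with $\rho=\delta/\lambda_{j+1}$ and $\lambda=\lambda_j$. Since $\rho\lambda=\delta^{1-1/m}$, we may take $L_{j+1}=M+(M+1)L_j$.

Finally, cut an arbitrary path with $\rho=1$ and $\lambda=\lambda_m=\delta$. This gives the lemma with $L=M+(M+1)L_m$.
\end{proof}

\begin{pro}\label{pro-cycles}
Let $m\geq2$ and $\theta=1-1/m$. There are $L$ and $t_0>0$ such that every continuous family of classes in $H_{n-1}(F_t)$, $0<t\leq t_0$, is represented by a definable family of cycles $\gamma(t)$, with bounded multiplicities, all of whose points are joined to $O$ by $L$ steps of size $(2t)^\theta$.
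\end{pro}
\begin{proof}
Take $L$ from Lemma \ref{lem-chain}, and let $S_t\subset F_t$ be the set of points joined to $O$ by $L$ steps of size $(2t)^\theta$. It contains $N_t$, so $H_{n-1}(S_t)\to H_{n-1}(F_t)$ is surjective by Lemma \ref{lem-spine}. The pairs $(F_t,S_t)$ form a definable family, which is definably trivial over some interval $(0,t_0]$. Represent the class at $t_0$ by a compact definable cycle in $S_{t_0}$, and transport it by the trivialization.
\end{proof}

\subsection{Moving short paths in complex directions}

We first make families of paths regular in their parameters. The argument is the one used in \cite{PW} to add a variable in the Yomdin--Gromov lemma.

\begin{lem}\label{lem-smooth}
Consider a bounded definable family of paths with parameters $(\tau,w)\in(0,\tau_0)\times W$, and let $k\geq1$. After shrinking, the paths are concatenations of a fixed number of pieces $s\mapsto\Gamma_j(\tau,w,s)$, $s\in[0,1]$, where each $\Gamma_j$ is $C^k$ and has bounded derivatives up to order $k$ with respect to $\log\tau$, $w$ and $s$.
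\end{lem}
\begin{proof}
Apply (D3) with order $k+1$. By cell decomposition, after shrinking, subdividing the intervals and rescaling them affinely, we may assume that each $\Gamma_j$ is $C^{k+1}$ in all the variables for $0<s<1$. Its pure $s$-derivatives up to order $k+1$ are still bounded.

We bound the other derivatives of order at most $k+1$ by induction on the number of differentiations in the parameters. Let $D$ be $\tau\partial_\tau$ or one of the $\partial_{w_i}$. It suffices to prove that, if $\Psi$ is a derivative of order at most $k$ such that $\Psi$ and $\partial_s\Psi$ are bounded, then $D\Psi$ is bounded after shrinking. Choose definably $\sigma(\tau,w)\in(0,1)$ with
\[
|D\Psi|(\tau,w,\sigma)\geq\tfrac12\min\left\{\tau^{-1},\ \sup_s|D\Psi|(\tau,w,s)\right\}.
\]
The functions $\sigma$ and $\Psi(\tau,w,\sigma)$ are bounded and definable, so their $D$-derivatives are bounded after shrinking, by (D2). By the chain rule the left-hand side above is bounded, and hence so is the supremum for small $\tau$.

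The derivatives of order at most $k$ are now Lipschitz, so they extend to $s\in[0,1]$.
\end{proof}

The next proposition is the key point of the paper.

\begin{pro}\label{pro-complex}
Let $y$ be a real analytic map from a neighbourhood of $\{0\}\times W$ in $\R^n$ to $\C^n$. Suppose that there are $L$, $C$ and $\beta>0$ such that $y(\tau,w)$ is joined to $O$ by $L$ steps of size $C\tau^\beta$, for all $(\tau,w)\in(0,\tau_0)\times W$. Then, for every $\eta>0$, there is $w_0\in W$ such that the holomorphic extension of $y$ satisfies
\[
d_f\big(y(\tau e^{u_1},w_0+u')\big)\lesssim\tau^\beta
\]
for all small $\tau>0$ and all $u=(u_1,u')\in\C^n$ with $\max|u_i|\leq\tau^\eta$.
\end{pro}
\begin{proof}
Fix an integer $k\geq\beta/\eta$. Shrink so that $y$ is definable. By (D1) we can choose definably the steps, the sets $K(z,\rho,\lambda)$ which define them, and a path in each of these sets joining the two points of the step. Apply Lemma \ref{lem-smooth} with order $k+1$. We get consecutive paths $\Gamma_1,\ldots,\Gamma_q$ leading from $y(\tau,w)$ to $O$, and definable functions $\rho_j,\lambda_j\in[0,1]$ of $(\tau,w)$, such that
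\[
|\nabla f|\leq\lambda_j\ \text{ on }\Gamma_j,\qquad \operatorname{length}(\Gamma_j)\lesssim\rho_j,\qquad \rho_j\lambda_j\lesssim\tau^\beta .
\]
By (D2), after shrinking, each $\rho_j$ and each $\lambda_j$ is zero or comparable to a power of $\tau$. We replace them by zero or by these powers, changing the constants.

Pick $w_0\in W$ and put $r=\tau^\eta$, so that $r^k\leq\tau^\beta$. All constants below are independent of $\tau$, $u$ and $s$. For real $u$, write $\Gamma_j(u,s)$ for $\Gamma_j(\tau e^{u_1},w_0+u',s)$. Let $P_j(u,s)$ be its Taylor polynomial of degree $k-1$ in $u$ at $u=0$. The coefficients of $P_j$ are bounded $C^1$ functions of $s$, and
\begin{equation}\label{eq-taylor}
|P_j-\Gamma_j|+|\partial_sP_j-\partial_s\Gamma_j|\lesssim r^k\qquad\text{for } u\in[-r,r]^n .
\end{equation}
Let $\Delta$ be the complex polydisc of radius $r$. For $u\in\Delta$, the path $P_j(u,\cdot)$ stays within distance $O(r)$ of $B$, so it lies in $U$. We estimate its polar length.

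Let $G\subset[-r,r]^n$ be a regular grid with $k^n$ points. By Lagrange interpolation, every polynomial $Q$ of degree less than $k$ satisfies
\begin{equation}\label{eq-interp}
\sup_\Delta|Q|\lesssim\sum_{a\in G}|Q(a)|,
\end{equation}
with a constant depending only on $n$ and $k$. Apply this to $\partial_sP_j(\cdot,s)$, integrate in $s$ and use (\ref{eq-taylor}). We obtain
\[
\operatorname{length}\big(P_j(u,\cdot)\big)\lesssim\rho_j+r^k\qquad(u\in\Delta).
\]
The map $u\mapsto\nabla f(P_j(u,s))$ is holomorphic and bounded on a polydisc independent of $\tau$ and $s$. So on $\Delta$ it differs by $O(r^k)$ from its Taylor polynomial of degree $k-1$. At the points of $G$ it is $O(\lambda_j+r^k)$, by (\ref{eq-taylor}). Using (\ref{eq-interp}) again,
\[
|\nabla f(P_j(u,s))|\lesssim\lambda_j+r^k\qquad(u\in\Delta).
\]
Hence $P_j(u,\cdot)$ has polar length $\lesssim(\rho_j+r^k)(\lambda_j+r^k)\lesssim\tau^\beta$.

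These paths fit together: $P_j(u,1)=P_{j+1}(u,0)$ because both are Taylor polynomials of the same function, and $P_q(u,1)=O$. Finally, $P_1(u,0)$ is the Taylor polynomial of $y(\tau e^{u_1},w_0+u')$, so a segment of length $O(r^k)$ joins these two points. This proves the estimate.
\end{proof}

If $\Sigma\subset\C^n$ is definable of real dimension at most $n$, we denote by $|h\,dx|$ the measure given on its $n$-dimensional strata by the absolute value of the restriction of $h\,dx$.

\begin{thm}\label{thm-real}
Let $\theta>0$ and $0<c<c_h(d_f)$. Let $\Sigma\subset B-\xi$ be a definable set of real dimension at most $n$. Suppose that, for some $L$ and $C$, every $x\in\Sigma$ is joined to $O$ by $L$ steps of size $C|f(x)|^\theta$. Then
\[
\int_\Sigma|f|^{-b}\,|h\,dx|<\infty\qquad\text{for all } 0\leq b<\theta c .
\]
\end{thm}
\begin{proof}
We may assume $\dim\Sigma=n$. By the uniformization theorem \cite[Theorem 0.1]{BM}, $\overline\Sigma$ is the image of a real analytic map $y$ defined on a compact $n$-manifold $Y$. We discard the components of $Y$ on which $y^*(h\,dx)$ vanishes identically. Since $\dim(\overline\Sigma-\Sigma)<n$, the preimage of $\overline\Sigma-\Sigma$ in the remaining components has dimension less than $n$. In particular $f\circ y$ does not vanish identically on any of them.

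By resolution of singularities, we may cover $Y$ by finitely many charts in which $|f\circ y|$ and the density of $|y^*(h\,dx)|$ are comparable to absolute values of monomials. Let $\tau$ be one of the coordinates in such a chart, and let $N\geq0$ and $a-1\geq0$ be its exponents in these two monomials. It is enough to prove that $a\geq\theta cN$, and we may assume $N>0$.

Move to a general point of $\tau=0$, and call $w$ the other coordinates. There
\[
|f\circ y|\asymp|\tau|^N,\qquad y^*(h\,dx)=\tau^{a-1}\psi(\tau,w)\,d\tau\wedge dw,
\]
with $\psi$ analytic and non-vanishing. After shrinking, $y(\tau,w)\in\Sigma$ for $\tau>0$. So Proposition \ref{pro-complex} applies with $\beta=\theta N$. Given $\eta>0$, it provides $w_0$ such that $d_f\lesssim\tau^{\theta N}$ on the image $\Omega_\tau$ of the polydisc of radius $\tau^\eta$ under
\[
u\longmapsto y(\tau e^{u_1},w_0+u').
\]
In particular $d_f(y(0,w_0))=0$, so the sets $\Omega_\tau$ tend to $O$.

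The pull-back of $h\,dx$ under this map is $du$ times a function of modulus $\asymp\tau^a$. Its fibres are therefore finite, and their cardinality is bounded independently of $\tau$, because the holomorphic extension of $y$ is definable near $(0,w_0)$. By the change of variables formula,
\[
\int_{\Omega_\tau}|h|^2d_f^{-2c}\gtrsim\tau^{2a+2n\eta-2c\theta N}.
\]
The left-hand side is bounded as $\tau\to0$, since $c<c_h(d_f)$. Hence $a+n\eta\geq\theta cN$. As $\eta>0$ is arbitrary, the proof is complete.
\end{proof}

\section{Recovering the multiplier ideals from the base ideal of the polars}
\label{sect-rec}

\subsection{Recovering the orders of the periods}

\begin{thm}\label{thm-isolated}
If $O$ is an isolated critical point of $f$, then
\[
\alpha(h)\geq c_h(d_f)
\]
for every non-zero $h\in\OO$. Equality holds as soon as one of the two sides is at most one.
\end{thm}
\begin{proof}
Let $0<c<c_h(d_f)$, $m\geq2$, $\theta=1-1/m$ and $0\leq b<\theta c$. Represent a family of homology classes by cycles $\gamma(t)$ as in Proposition \ref{pro-cycles}, and let $\Sigma$ be the union of their supports. Since $f=t$ on $\gamma(t)$, Fubini's theorem and Theorem \ref{thm-real} give
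\[
\int_0^{t_0}t^{-b}\left|\int_{\gamma(t)}\frac{h\,dx}{df}\right|dt\ \lesssim\ \int_\Sigma|f|^{-b}\,|h\,dx|\ <\ \infty .
\]
Thus the least exponent $\alpha$ occurring in (\ref{eq-period}) is bigger than $b$. Letting $m\to\infty$ and $b\to c_h(d_f)$ proves the inequality.

Suppose that $\kappa(h)\leq1$. Then Lemma \ref{lem-lower}, inequality (\ref{eq-kappa}) and Proposition \ref{pro-Var} give
\[
c_h(d_f)\geq c_h(f)\geq\kappa(h)=\alpha(h),
\]
so equality holds.

It remains to check that $c_h(d_f)>1$ if $\kappa(h)>1$. By Lemma \ref{lem-lower}, $d_f\gtrsim|x|^k$ for some $k$. Hence $d_f\gtrsim|f|^{1-\varepsilon}|x|^{k\varepsilon}$ for $0<\varepsilon<1$. Pull back $|h|^2d_f^{-2(1+\varepsilon)}$ to the resolution. It is integrable along the strict transform of $\xi$, because $(1+\varepsilon)(1-\varepsilon)<1$. Along an exceptional divisor with valuation $v$, it suffices to have
\[
(1+\varepsilon)\big((1-\varepsilon)v(f)+k\varepsilon\,v(\mm)\big)<A(v)+v(h),
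\]
and this holds for small $\varepsilon$.
\end{proof}

The condition $\kappa(h)>1$ defines the adjoint ideal of $\xi$. Its colength is the geometric genus if $n\geq3$, and the delta invariant if $n=2$. The proof above has shown the following.

\begin{cor}\label{cor-adjoint}
The non-zero elements of the adjoint ideal of an isolated singularity are the germs $h$ with $c_h(d_f)>1$.
\end{cor}

\subsection{Recovering the multiplier ideals}

We now drop the assumption that the singularity is isolated. This requires approximations of $f$ whose gradient is not smaller than that of $f$.

\begin{lem}\label{lem-generic}
Let $k\geq2$. For almost every homogeneous polynomial $G$ of degree $k$,
\[
|\nabla(f+G)|\asymp|\nabla f|+|x|^{k-1}\qquad\text{near } O.
\]
\end{lem}
\begin{proof}
Let $T\subset S^{2n-1}\times\C^n$ be the set of limits of $\big(x/|x|,\ \nabla f(x)/|x|^{k-1}\big)$ as $x\to O$. The set $\{O\}\times T$ lies in the frontier of the graph of this map, so $T$ has real dimension at most $2n-1$. For $u\neq0$, the linear map $G\mapsto\nabla G(u)$ is onto $\C^n$. Hence almost every $G$ satisfies $z+\nabla G(u)\neq0$ for all $(u,z)\in T$.

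Take such a $G$. The upper estimate is clear. If the lower one failed along a sequence tending to $O$, then $\nabla f/|x|^{k-1}$ would be bounded along it, and a subsequence would give a point of $T$ with $z+\nabla G(u)=0$.
\end{proof}

\begin{thm}\label{thm-main}
Let $f\in\mm^2$ be any non-zero germ.
\begin{enumerate}
\item For every non-zero $h\in\OO$ one has $\min\{1,c_h(f)\}=\min\{1,c_h(d_f)\}$. Consequently,
\[
\lct(f)=\min\{1,c(d_f)\},\qquad \mathcal{J}(f^c)=\{0\}\cup\{h\ :\ c_h(d_f)>c\}\quad(0<c<1).
\]
\item If $f$ is a polynomial or has an isolated critical point, then $\widetilde\alpha(f)\geq c(d_f)$. Moreover, $\xi$ has rational singularities at $O$ if and only if $c(d_f)>1$.
\end{enumerate}
\end{thm}
\begin{proof}
For each $k\geq2$, choose $f_k=f+G$ as in Lemma \ref{lem-generic}. It has an isolated critical point at $O$. Define $d_{f_k}$ on a ball contained in $U$ on which $|\nabla f|\lesssim|\nabla f_k|$. Then $d_f\lesssim d_{f_k}$, and therefore
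\begin{equation}\label{eq-approx}
c_h(d_{f_k})\geq c_h(d_f).
\end{equation}

(1) Put $c=\min\{1,c_h(d_f)\}$. By Lemma \ref{lem-lower} we only have to show that $c_h(f)\geq c$. Consider the numbers $\alpha(h)$ and $\kappa(h)$ of $f_k$. Either $\kappa(h)>1$, or $\kappa(h)=\alpha(h)\geq c$ by Proposition \ref{pro-Var}, Theorem \ref{thm-isolated} and (\ref{eq-approx}). In both cases (\ref{eq-kappa}) gives $c_h(f_k)\geq c$.

Let $v$ be a divisorial valuation with centre $O$. For $k>v(f)$ one has $v(f_k)=v(f)$. So (\ref{eq-val}), applied to $f_k$, yields $A(v)+v(h)\geq c\,v(f)$. Applying (\ref{eq-val}) to $f$ we get $c_h(f)\geq c$.

(2) If the critical point is isolated, then $\alpha(h)\geq c_h(d_f)\geq c(d_f)$ for every $h$, so $\widetilde\alpha(f)\geq c(d_f)$. If $f$ is a polynomial, this case together with (\ref{eq-MP}) and (\ref{eq-approx}) gives
\[
\widetilde\alpha(f)\geq\widetilde\alpha(f_k)-n/k\geq c(d_f)-n/k
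\]
for all $k$. In particular $c(d_f)>1$ implies that $\xi$ has rational singularities.

For an isolated singularity, the converse follows from Corollary \ref{cor-adjoint}. For a polynomial defining rational singularities, the ideal $(f)+J^2$ has threshold bigger than one \cite{CKM}, and $c(d_f)$ is at least this threshold by Lemma \ref{lem-lower}.
\end{proof}

\subsection{Similar base ideals}

We can now state the counterpart in all dimensions of the second half of Casas-Alvero's theorem.

\begin{cor}\label{cor-similar}
Let $f,g\in\mm^2$ be non-zero, and let $\varphi$ be a germ of bi-Lipschitz homeomorphism of $(\C^n,O)$ such that $|\nabla f|\lesssim|\nabla g|\circ\varphi$. Then $\lct(f)\leq\lct(g)$.

In particular, if the base ideals of $f$ and $g$ are metrically similar, then $\lct(f)=\lct(g)$. If moreover each germ is a polynomial or has an isolated critical point, then $f=0$ has rational singularities if and only if $g=0$ does.
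\end{cor}
\begin{proof}
Define $d_f$ on a small ball $U$, and $d_g$ on $\varphi(U)$. The map $\varphi$ changes lengths and volumes by bounded factors. Hence $d_f\lesssim d_g\circ\varphi$ and $c(d_f)\leq c(d_g)$. Now apply Theorem \ref{thm-main}, and exchange $f$ and $g$ for the second part.
\end{proof}

When the base ideal has the shape of a monomial ideal, the computation is combinatorial. No non-degeneracy condition on $f$ is assumed.

\begin{pro}\label{pro-monomial}
Suppose that $|\nabla f|\circ\varphi\asymp\max_{a\in\mathcal A}|x^a|$, where $\varphi$ is a germ of bi-Lipschitz homeomorphism of $(\C^n,O)$ and $\mathcal A\subset\mathbb{Z}_{\geq0}^n-\{0\}$ is finite. Then $\lct(f)=\min\{1,c\}$, where
\[
c=\inf_{w\in\R_{>0}^n}\ \frac{w_1+\cdots+w_n}{\min_{a\in\mathcal A}\big(\langle a,w\rangle+\max_{i:\,a_i>0}w_i\big)} .
\]
\end{pro}
\begin{proof}
Take as $U$ the image under $\varphi$ of a small polydisc, and put $u_a=|x^a|\min_{i:\,a_i>0}|x_i|$. We claim that $d_f\circ\varphi\asymp\max_au_a$. The local Lipschitz constant of $u_a$ at $x$ is $O(|x^a|)$, which gives $u_a\lesssim d_f\circ\varphi$.

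Conversely, move the coordinates of $x$ to zero along segments, one at a time, in increasing order of modulus. While $x_i$ moves, only the monomials $x^a$ not involving the previous coordinates survive, and for them $|x_i|\,|x^a|\leq u_a(x)$. This proves the claim.

The substitution $|x_i|=e^{-w_i}$ now shows that $c(d_f)=c$, and Theorem \ref{thm-main} applies.
\end{proof}

\subsection{Examples}

The first two examples show how the distance is computed. The last two show that Corollary \ref{cor-similar} has no analogue for the topological type or for the Milnor number.

\begin{exam}
Consider Pham's curves $f=y^3-x^{11}+ax^8y$, which are treated in \cite{AG}. The clusters of base points for $a=0$ and $a\neq0$ are not similar. In both cases $|\nabla f|\asymp|3y^2+ax^8|+|x|^{10}$. Moving $y$ until it reaches the polar $3y^2+ax^8=0$, and then following the polar to $O$, gives $d_f\lesssim|y|^3+|x|^{11}$. Conversely, $|\nabla f|\gtrsim|x|^{10}$ gives $d_f\gtrsim|x|^{11}$, and $|y|^3\lesssim|f|+|x|^{11}\lesssim d_f$. So
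\[
d_f\asymp|y|^3+|x|^{11}
\]
for every $a$. The distance forgets the difference between the two clusters, and displays the characteristic exponent $11/3$.
\end{exam}

\begin{exam}\label{ex-cone}
If $f$ is homogeneous of degree $k$ with an isolated critical point, then $|\nabla f|\asymp|x|^{k-1}$ and $d_f\asymp|x|^k$. Hence $c(d_f)=n/k=\widetilde\alpha(f)$. For $2<k<n$, the threshold of $(f)+J^2$ is only $(n+k-2)/(2k-2)$.
\end{exam}

The remaining examples share a construction. Let $F$ be a form of degree $k$ whose critical set $Z$ is smooth outside $O$, and suppose that the hessian of $F$ is non-degenerate in the directions transverse to $Z-\{O\}$. Put $f=F+G$, with $G$ a general form of degree $k+1$. By Lemma \ref{lem-generic} and homogeneity,
\begin{equation}\label{eq-bott}
|\nabla f|\asymp|x|^{k-2}\dist(x,Z)+|x|^k .
\end{equation}
The cone over a diffeomorphism of $S^{2n-1}$ is bi-Lipschitz. So, for fixed $k$, the metric similarity class of the base ideal depends only on the isotopy class of $Z\cap S^{2n-1}$. Note also that adding squares of new variables preserves metric similarity.

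\begin{exam}\label{ex-nodal}
Let $n=3$, $k\geq4$ and $\nu=(k-1)(k-2)/2$. For $0\leq r\leq k-3$ with $r\leq(k-r-1)(k-r-2)/2$, there is an irreducible nodal plane curve of degree $k-r$ and geometric genus $r$. Let $C_r:F_r=0$ be its union with $r$ general lines. By the genus formula, $C_r$ has exactly $\nu$ nodes. The germ $f_r=F_r+G$ is superisolated in the sense of Luengo \cite{Lue}.

The set $Z\cap S^5$ consists of $\nu$ circles, and any two such links in $S^5$ are isotopic. So the base ideals of all the $f_r$ are metrically similar. They are also similar in the classical sense. By (\ref{eq-bott}), their base points are $O$, with multiplicity $k-1$, and $\nu$ points in its first neighbourhood, each with multiplicity one.

Blowing up $O$ resolves the surface $f_r=0$, with exceptional curve $C_r$. The genera of its components add up to $r$, and its dual graph has $\nu-r$ independent cycles. Hence the link of $f_r=0$ has first Betti number $2r+(\nu-r)=\nu+r$, and these links are pairwise non-homeomorphic. The simplest pair comes from a rational quartic with three nodes and from the union of a smooth cubic and a line.

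The number $\nu+r$ is also the dimension of the fixed space of the monodromy. Adding a square only changes the sign of the monodromy, so the germs $f_r+x_4^2+\cdots+x_n^2$ have different embedded topological types for every $n\geq3$. Their number tends to infinity with $k$.
\end{exam}

\begin{exam}\label{ex-K3}
Let $n=6$ and $k=4$. Take $F=lp+q^2$ and $F'=q_1q_2+q_3^2$, where $l$ is a general linear form, $p$ a general cubic, and $q,q_1,q_2,q_3$ general quadrics. By Bertini's theorem, their critical sets are the cones over the smooth surfaces $l=p=q=0$ and $q_1=q_2=q_3=0$ of $\PP^5$. These are K3 surfaces, of degrees $D=6$ and $D=8$.

The links of both cones are simply connected spin $5$-manifolds with $H_2\cong\mathbb{Z}^{21}$, by the Gysin sequence and the primitivity of the hyperplane class. They are diffeomorphic by Smale's classification \cite{Sma}. Any two embeddings of a closed connected $5$-manifold in $S^{11}$ are isotopic \cite{Wu}. So $F+G$ and $F'+G$ have metrically similar base ideals.

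We compute their Milnor numbers. Let $V\subset\PP^5$ be either of the two quartics, $S$ its singular surface, and $V_e$ a general hypersurface of degree $e$. By adjunction $\chi(S-V_e)=24+e^2D$. The transverse Milnor fibre of $V$ along $S$ is a $2$-sphere up to homotopy. So the formula of Parusi\'nski and Pragacz \cite{PP} gives
\[
\chi(\PP^5-V)=\chi(\PP^5-V_4)+\chi(S-V_4)=-182+24+16D .
\]
The Euler characteristic $1-\mu$ of the Milnor fibre is obtained by blowing up $O$ and integrating the Euler characteristics of the local Milnor fibres over $\PP^5$. Take $V_5:G=0$, and let $Q$ be a non-degenerate quadratic form in three variables. On $\PP^5-V$, $V-S$, $S-V_5$ and $S\cap V_5$ the local equations are
\[
z^4,\qquad z^4w,\qquad z^4(Q+z),\qquad z^4(Q+zw),
\]
whose Milnor fibres have Euler characteristics $4$, $0$, $-5$ and $0$. Therefore
\[
1-\mu=4(-158+16D)-5(24+25D),\qquad\text{that is,}\qquad\mu=753+61D .
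\]
The two Milnor numbers are $1119$ and $1241$. Adding squares gives examples for all $n\geq6$.
\end{exam}

\end{document}
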